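\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\SH{\mathbf{SH}}
\def\tSH{\widetilde{\mathbf{SH}}}
\def\tD{\tilde{D}}
\def\cb{\mathbf{c}}
\def\g{\mathfrak{g}}
\def\w{\mathfrak{w}}
\def\leqs{\leqslant}
\def\geqs{\geqslant}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\parag}[1]{\par\vspace{.1in}\noindent\textbf{#1}\ }

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoab}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[The presentation of the deformed $W_{1+\infty}$ algebra]
{A short proof of the presentation of the deformed $W_{1+\infty}$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arbesfeld and Schiffmann which presents
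the deformed $W_{1+\infty}$ algebra by quadratic and cubic relations. It rests on
two classical formulas for Jack polynomials, and its main step is a computation
with three polynomials in two variables.
\end{abstract}

\maketitle

\centerline{\small{INTRODUCTION}}

\vspace{.1in}

Schiffmann and Vasserot \cite{SV} constructed an algebra $\SH^{\cb}$ which deforms
$U(W_{1+\infty})$ and acts on the equivariant cohomology of instanton moduli
spaces; see also \cite{MO}. Its positive half $\SH^+$ is generated by the
Sekiguchi operators and the power sums, acting on symmetric functions. Arbesfeld
and Schiffmann \cite{AS} found defining relations for both algebras, which are
essentially those of what is now called the affine Yangian of $\mathfrak{gl}_1$
\cite{Ts}. Their proof starts from the structure theory of \cite{SV}: the
triangular decomposition, the freeness of the associated graded algebra, the
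shuffle realization and several commutator formulas. It then constructs a
filtration on the presented algebra recursively and analyzes it by nested
inductions. Later treatments pass through a Lie algebra, either by specializing a
parameter \cite[Sec.~5, 6]{Ts} or by filtering by the order of Lie words
\cite[Sec.~3]{MMSV}. The latter work, which deals with the $W$-algebras of
surfaces, is the closest to ours.

\vspace{.1in}

This note proves the theorem (Theorems~\ref{T:1} and~\ref{T:2}) without any of
that structure theory. We filter the presented algebra simply by assigning weights
to its generators. The leading terms of the relations define a graded Lie algebra,
whose piece of rank $n$ is, inductively, a quotient of the space of polynomials in
two variables $z_1,z_2$. The Sekiguchi operators act on it through the polynomials
$z_1^l+(n-1)z_2^l$. Expanding those with $l=1,2,3$ around the diagonal determines
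the whole quotient at once. This replaces the separate analysis in rank two, the
induction on the order and the linear systems of \cite{AS}. We obtain a spanning
set, and principal symbols show that its image in $\SH^+$ is linearly independent.

\vspace{.1in}

Several ingredients are borrowed. To bound an algebra from above by an enveloping
algebra and from below by a representation is a standard plan, followed in this
setting in \cite{Ts,MMSV}; compare also \cite{EKR}. Proposition~\ref{P:Lie} is
essentially a special case of the description of the Lie algebra in
\cite[Sec.~3]{MMSV}, and we do not claim the statement as new.
Lemma~\ref{L:comm} is a shortened form of \cite[Lemma~4.2]{AS}, from which we take
the idea of applying elements of order one to vanishing commutators.
Lemma~\ref{L:symb} and the use of symbols go back to \cite[Sec.~1]{SV}. Davison
\cite[Sec.~2]{Da} studies the same bracket of rank $1$ with rank $n-1$ by means of
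a Heisenberg algebra, and the polynomials above are deformed Newton sums in the
sense of \cite{SeV}.

\vspace{.1in}

Section~1 contains the definitions. Section~2 states the two results on Jack
polynomials which we use, and fixes our conventions on symbols. The presentation
is stated in Section~3, where we also correct a sign in \cite{AS}. Section~4
contains the proof.

\section{Definition of $\SH^{\cb}$}

\parag{1.1. Jack polynomials and Sekiguchi operators.}
We work over $F=\C(\kappa)$, with $\kappa$ an indeterminate. Let
$\Lambda=F[p_1,p_2,\ldots]$ be the ring of symmetric functions and let
$\{P_\lambda\}$ be its basis of monic Jack polynomials with parameter
$\alpha=1/\kappa$. These are scalar multiples of the integral forms used in
\cite{AS}. The box $s$ in row $i$ and column $j$ of a partition has
\emph{content} $c(s)=(j-1)-\kappa(i-1)$. Define operators on $\Lambda$ by
$$D_{0,l}P_\lambda=\sum_{s\in\lambda}c(s)^{l-1}P_\lambda,\qquad
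D_{l,0}f=p_lf,\qquad l\geqs 1.$$
In particular $D_{0,1}$ is the degree operator.

\parag{1.2. The algebra $\SH^+$.}
The operators $D_{0,l}$, $D_{l,0}$ generate a unital algebra $\SH^+$. It is graded
by the \emph{rank}, that is, by the amount by which an operator raises degrees.
Put $D_{1,k}=[D_{0,k+1},D_{1,0}]$ for $k\geqs 0$. We write $\SH^0$ and $\SH^>$ for
the unital subalgebras generated by the $D_{0,l}$ and by the $D_{1,k}$
respectively.

\parag{1.3. The algebra $\SH^{\cb}$.}
Put $\SH^<=(\SH^>)^{\mathrm{op}}$, and write $D_{-1,k}$ for $D_{1,k}$ viewed in
$\SH^<$. To obtain $\SH^{\cb}$, take the free product of $\SH^>$, $\SH^0$ and
$\SH^<$, adjoin central variables $c_0,c_1,\ldots$, and impose
\begin{equation}\label{E:double}
\begin{gathered}
{}[D_{0,l},D_{1,k}]=D_{1,k+l-1},\qquad [D_{-1,k},D_{0,l}]=D_{-1,k+l-1},\\
[D_{-1,k},D_{1,m}]=E_{k+m}
\end{gathered}
\end{equation}
for $l\geqs1$ and $k,m\geqs0$. Here the $E_m$ are the explicit polynomials in the
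$c_i$ and the $D_{0,l}$ given in \cite[Sec.~1.8]{SV}. Our arguments apply to any
choice of such polynomials.

\section{Link to difference and differential operators}

\parag{2.1. The Pieri rule.}
For a partition $\lambda$ put $y_i=\lambda_i-\kappa(i-1)$. Let
$\lambda+\epsilon_i$ be the result of adding a box to row $i$. The content of this
box is $y_i$. Set
$$\omega(u)=\frac{(u-\kappa)(u-1+\kappa)}{u(u-1)},\qquad
a_i(\lambda)=\prod_{k<i}\omega(y_k-y_i).$$
The following formula is due to Stanley \cite[Thm.~6.1]{St}. In this form it is
the Jack limit of \cite[VI, (6.23), (6.24)]{Mac}.

\begin{theoab}
We have $p_1P_\lambda=\sum_i a_i(\lambda)P_{\lambda+\epsilon_i}$, where $i$ runs
over the rows for which $\lambda+\epsilon_i$ is a partition.
\end{theoab}

\parag{2.2. The Sekiguchi--Debiard operator.}
Let $\Lambda_N=F[X_1,\ldots,X_N]^{\mathfrak{S}_N}$. The kernel of the projection
$\Lambda\to\Lambda_N$ is an ideal, spanned by the $P_\lambda$ with more than $N$
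rows \cite[VI.4, VI.10]{Mac}. Hence $\SH^+$ acts on each $\Lambda_N$, and an
element of $\SH^+$ which acts by zero for all $N$ is zero. Put
$\theta_i=X_i\,\partial/\partial X_i$ and
$$S(u)=\prod_{i<j}(X_i-X_j)^{-1}\cdot
\det\Big(X_i^{N-j}\big(u+\theta_i-\kappa(j-1)\big)\Big)_{1\leqs i,j\leqs N}.$$
Entries in different rows commute, so the determinant is unambiguous. The next
result is due to Sekiguchi and Debiard; see \cite[VI.3, Ex.~3 and VI.10]{Mac}.

\begin{theoab}
If $\lambda$ has at most $N$ rows, then
$S(u)P_\lambda=\prod_{i=1}^N(u+y_i)\,P_\lambda$ in $\Lambda_N[u]$.
\end{theoab}

\parag{2.3. Symbols.}
We consider differential operators in $X_1,\ldots,X_N$ with rational coefficients.
Such an operator is determined by its action on $\Lambda_N$: write it in the
coordinates $p_1,\ldots,p_N$ and apply it to monomials in these. If $T$ has order
$\leqs m$, its symbol $\sigma_m(T)$ is obtained by keeping the terms of order $m$
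and replacing $\theta_i$ by a commuting variable $\xi_i$. Symbols are
multiplicative. If $T'$ has order $\leqs m'$, then $[T,T']$ has order
$\leqs m+m'-1$ and its symbol is the Poisson bracket
$\{\sigma_m(T),\sigma_{m'}(T')\}$, where $\{\xi_i,X_j\}=\delta_{ij}X_j$. The
polynomials $\pi_{r,d}=\sum_iX_i^r\xi_i^d$ satisfy
\begin{equation}\label{E:poisson}
\{\pi_{r,a},\pi_{s,b}\}=(as-br)\,\pi_{r+s,a+b-1}.
\end{equation}

\begin{lem}\label{L:symb}
The element $D_{0,l}$ acts on $\Lambda_N$ as a differential operator of order
$\leqs l$, with symbol $\pi_{0,l}/l$.
\end{lem}

\begin{proof}
The coefficient of $u^{N-m}$ in $S(u)$ has order $\leqs m$. Its symbol and its
eigenvalue on $P_\lambda$ are the $m$th elementary symmetric polynomial in the
$\xi_i$ and in the $y_i$ respectively. Taking polynomials in these coefficients,
we obtain for each symmetric polynomial $f$ of degree $\leqs l$ an operator of
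order $\leqs l$, with eigenvalues $f(y_1,\ldots,y_N)$, whose symbol is the part of
degree $l$ of $f(\xi_1,\ldots,\xi_N)$. Now choose a polynomial $B(y)=y^l/l+\cdots$
with $B(y+1)-B(y)=y^{l-1}$. Summing along each row gives
$$\sum_{s\in\lambda}c(s)^{l-1}=\sum_{i=1}^N\big(B(y_i)-B(-\kappa(i-1))\big),$$
and we take for $f$ the right-hand side.
\end{proof}

\section{Presentation of $\SH^+$ and $\SH^{\cb}$}

\parag{3.1. The positive half.}
Let $\tSH^+$ be the unital algebra with generators $\tD_{0,l}$ ($l\geqs1$) of rank
zero and $\tD_{1,k}$ ($k\geqs0$) of rank one, and with relations
\begin{gather}
[\tD_{0,l},\tD_{0,m}]=0,\label{E:R1}\\
[\tD_{0,l},\tD_{1,k}]=\tD_{1,k+l-1},\label{E:R2}\\
3[\tD_{1,2},\tD_{1,1}]-[\tD_{1,3},\tD_{1,0}]+[\tD_{1,1},\tD_{1,0}]
+\kappa(\kappa-1)\big([\tD_{1,1},\tD_{1,0}]-\tD_{1,0}^2\big)=0,\label{E:R3}\\
[\tD_{1,0},[\tD_{1,0},\tD_{1,1}]]=0.\label{E:R4}
\end{gather}

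\begin{theo}[Arbesfeld--Schiffmann]\label{T:1}
There is an isomorphism of graded algebras $\phi:\tSH^+\to\SH^+$ with
$\phi(\tD_{0,l})=D_{0,l}$ and $\phi(\tD_{1,k})=D_{1,k}$.
\end{theo}

\begin{rem}
In the arXiv version of \cite{AS}, the term $\tD_{1,0}^2$ in \eqref{E:R3} has the
opposite sign. Since $p_1^2\neq0$, only one of the two relations can hold in
$\SH^+$, and we check in 4.1 that it is \eqref{E:R3}. This agrees with
\cite[(Y1)]{Ts} for $(h_1,h_2,h_3)=(1,-\kappa,\kappa-1)$ and with
\cite[(6.1d)]{KN} for $\hbar=-1$, $\mathbf{t}=\kappa$. The substitution
$\tD_{0,l}\mapsto(-1)^{l-1}\tD_{0,l}$, $\tD_{1,k}\mapsto(-1)^k\tD_{1,k}$
exchanges the two sets of relations. So Theorem~\ref{T:1} is equivalent to the
statement with the sign printed in \cite{AS} and with $c(s)$ replaced by $-c(s)$.
\end{rem}

\parag{3.2. The whole algebra.}
Let $\tSH^{\cb}$ have generators $\tD_{0,l}$, $\tD_{\pm1,k}$ and central
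generators $\tilde c_i$. The relations are \eqref{E:R1}--\eqref{E:R4}, the
relations \eqref{E:double} written in these generators, and the opposites of
\eqref{E:R3}, \eqref{E:R4}, namely
\begin{gather*}
\begin{split}
3[\tD_{-1,2},\tD_{-1,1}]-[\tD_{-1,3},\tD_{-1,0}]&+[\tD_{-1,1},\tD_{-1,0}]\\
&+\kappa(\kappa-1)\big([\tD_{-1,1},\tD_{-1,0}]+\tD_{-1,0}^2\big)=0,
\end{split}\\
[\tD_{-1,0},[\tD_{-1,0},\tD_{-1,1}]]=0.
\end{gather*}

\begin{theo}[Arbesfeld--Schiffmann]\label{T:2}
Sending $\tD_{0,l},\tD_{\pm1,k},\tilde c_i$ to $D_{0,l},D_{\pm1,k},c_i$ defines an
isomorphism of algebras $\tSH^{\cb}\to\SH^{\cb}$.
\end{theo}

This follows from Theorem~\ref{T:1}. Indeed, that theorem shows that the map is
well defined. It also gives homomorphisms from $\SH^+$ and from
$(\SH^+)^{\mathrm{op}}$ to $\tSH^{\cb}$. Restrict the first to $\SH^>$ and
$\SH^0$, restrict the second to $\SH^<$, and send $c_i$ to $\tilde c_i$. The
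relations \eqref{E:double} are respected, so we obtain a homomorphism
$\SH^{\cb}\to\tSH^{\cb}$. The two maps are mutually inverse on generators.

\section{Proof of Theorem~\ref{T:1}}

\parag{4.1.}
We first verify the relations in $\SH^+$. Relation \eqref{E:R1} is clear. The
Pieri rule gives
$$D_{1,k}P_\lambda=\sum_iy_i^k\,a_i(\lambda)P_{\lambda+\epsilon_i},$$
whence \eqref{E:R2}. Relation \eqref{E:R4} says that $\ad(D_{1,0})^3(D_{0,2})=0$.
This holds because $D_{0,2}$ has order $\leqs2$ on each $\Lambda_N$.

For \eqref{E:R3}, put
$$h(u)=(u-1)(u+\kappa)(u+1-\kappa)=u^3-u-\kappa(\kappa-1)(u-1).$$
The relation states that $Q=0$, where $Q$ is obtained from $h(z_1-z_2)$ by
replacing each monomial $z_1^az_2^b$ with $D_{1,a}D_{1,b}$. The coefficient of
$P_\nu$ in $QP_\lambda$ is a sum over the ways of passing from $\lambda$ to $\nu$
by adding a box $s$ and then a box $s'$. Each contributes $h(c(s')-c(s))$ times
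two Pieri coefficients. If the boxes share a row or a column, then $c(s')-c(s)$ is
$1$ or $-\kappa$, which are roots of $h$. Otherwise they lie in rows $i<j$ and may
be added in either order. With $u=y_i-y_j$, the sum is then
$$a_i(\lambda)\prod_{k<j,\ k\neq i}\omega(y_k-y_j)\cdot
\big(\omega(u)h(u)+\omega(u+1)h(-u)\big).$$
It vanishes because
$$\omega(u)=-\frac{h(-u)}{u^3-u},\qquad \omega(u+1)=\frac{h(u)}{u^3-u}.$$
Thus $\phi$ is a well-defined homomorphism of graded algebras.

\parag{4.2.}
Let $\g$ be the Lie algebra with generators $H_l$ ($l\geqs0$) of rank zero and
$e_k$ ($k\geqs0$) of rank one, and with relations
\begin{equation}\label{E:g}
[H_l,H_m]=0,\quad [H_l,e_k]=e_{k+l},\quad [e_3,e_0]=3[e_2,e_1],\quad
[e_0,[e_0,e_1]]=0.
\end{equation}
Let $\w$ be the Lie algebra with basis $w_{r,d}$, for $(r,d)\in\N^2$ different
from $(0,0)$, and with bracket
\begin{equation}\label{E:w}
[w_{r,a},w_{s,b}]=(as-br)\,w_{r+s,a+b-1}.
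\end{equation}
This is \eqref{E:poisson} for $N=1$. We give $w_{r,d}$ rank $r$. The elements
$\rho(H_l)=w_{0,l+1}/(l+1)$ and $\rho(e_k)=w_{1,k}$ satisfy \eqref{E:g}, so they
define a graded homomorphism $\rho:\g\to\w$. Note that
\begin{equation}\label{E:H}
[\rho(H_l),w_{r,d}]=r\,w_{r,d+l}.
\end{equation}

\begin{prop}\label{P:Lie}
The map $\rho$ is an isomorphism.
\end{prop}

The proof occupies 4.3 and 4.4.

\parag{4.3.}
The subalgebra generated by the $e_k$ is stable under each $\ad(H_l)$. Hence the
piece $\g_0$ of rank zero is spanned by the $H_l$, the piece $\g_1$ is spanned by
the $e_k$, and $\g_n=[\g_1,\g_{n-1}]$ for $n\geqs2$. In particular $\rho$ is
bijective in ranks $0$ and $1$.

Let $n\geqs2$ and suppose that $\rho$ is bijective in ranks less than $n$. For
$r<n$ we may then regard $w_{r,d}$ as an element of $\g$, and \eqref{E:w},
\eqref{E:H} hold in $\g$ whenever the total rank is less than $n$.

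\begin{lem}\label{L:comm}
We have $[w_{1,0},w_{n-1,0}]=0$ in $\g$.
\end{lem}

\begin{proof}
For $n=2$ this is trivial. For $n=3$ it is the last relation in \eqref{E:g}, since
$w_{2,0}=[e_1,e_0]$. For $n\geqs4$, apply $\ad(w_{1,1})$ to
$[w_{1,0},w_{n-2,0}]=0$ and $\ad(w_{n-3,1})$ to $[w_{1,0},w_{2,0}]=0$. This gives
\begin{align*}
[w_{2,0},w_{n-2,0}]+(n-2)[w_{1,0},w_{n-1,0}]&=0,\\
[w_{n-2,0},w_{2,0}]+2[w_{1,0},w_{n-1,0}]&=0.
\end{align*}
The sum of these equations is $n[w_{1,0},w_{n-1,0}]=0$.
\end{proof}

\parag{4.4.}
Consider the surjective linear map
$$\beta:F[z_1,z_2]\longrightarrow\g_n,\qquad
z_1^az_2^b\longmapsto[w_{1,a},w_{n-1,b}].$$
By \eqref{E:H} and the Jacobi identity,
$$[H_l,\beta(f)]=\beta(q_lf),\qquad\text{where } q_l=z_1^l+(n-1)z_2^l.$$
So the kernel $K$ of $\beta$ is stable under multiplication by each $q_l$. In the
coordinates $v,t$ defined by $z_1=v+(n-1)t$ and $z_2=v-t$, we have
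\begin{align*}
q_1&=nv,\\
q_2&=nv^2+n(n-1)t^2,\\
q_3&=nv^3+3n(n-1)vt^2+n(n-1)(n-2)t^3.
\end{align*}
The first two formulas show that $K$ is an $F[v,t^2]$-module. It contains $1$ by
Lemma~\ref{L:comm}. It also contains $t^3$. For $n\geqs3$ this follows from
$q_3\in K$ and the third formula. For $n=2$ we have $t=(z_1-z_2)/2$, so that
$$4\beta(t^3)=[e_3,e_0]-3[e_2,e_1]=0.$$
Therefore $K$ contains every monomial $v^dt^j$ with $j\neq1$, and $\g_n$ is
spanned by the elements
$$\beta(v^dt)=n^{-d}\ad(H_1)^d\beta(t),\qquad d\geqs0.$$
Since $t=(z_1-z_2)/n$, we have
$$\rho\beta(t)=\tfrac1n\big([w_{1,1},w_{n-1,0}]-[w_{1,0},w_{n-1,1}]\big)=w_{n,0},$$
and so $\rho\beta(v^dt)=w_{n,d}$ by \eqref{E:H}. Thus $\rho$ takes a spanning
family of $\g_n$ to a basis of $\w_n$, and it is bijective in rank $n$. This
proves Proposition~\ref{P:Lie}.

\parag{4.5.}
We now construct a spanning set of $\tSH^+$. Give $\tD_{0,l+1}$ weight $l$ and
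$\tD_{1,k}$ weight $k$. Let $A_m\subset\tSH^+$ be the span of the words in the
generators of total weight $\leqs m$. This is an exhaustive algebra filtration
with $A_{-1}=0$. Relations \eqref{E:R1}, \eqref{E:R2} and \eqref{E:R4} are
homogeneous for the weight. In \eqref{E:R3} the first two terms have weight $3$
and the others have weight at most $1$. Hence the classes of $\tD_{0,l+1}$ in
$A_l/A_{l-1}$ and of $\tD_{1,k}$ in $A_k/A_{k-1}$ satisfy the relations
\eqref{E:g} of $H_l$ and $e_k$. Proposition~\ref{P:Lie} therefore gives a
surjective homomorphism
\begin{equation}\label{E:surj}
U(\w)\simeq U(\g)\longrightarrow\gr\tSH^+=\bigoplus_{m\geqs0}A_m/A_{m-1}.
\end{equation}
It is graded if $w_{r,d}$ is given weight $r+d-1$.

Define elements $W_{r,d}\in A_{r+d-1}$ by $W_{0,d}=d\,\tD_{0,d}$ for $d\geqs1$ and
$$W_{r,d}=\frac{1}{r^d\,(r-1)!}\,
\ad(\tD_{0,2})^d\ad(\tD_{1,1})^{r-1}(\tD_{1,0}),\qquad r\geqs1,\ d\geqs0.$$
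The same expressions evaluated in $\w$ give $w_{r,d}$, because
$[w_{1,1},w_{s,0}]=s\,w_{s+1,0}$ and $[\frac12w_{0,2},w_{r,d}]=r\,w_{r,d+1}$. So
\eqref{E:surj} sends $w_{r,d}$ to the class of $W_{r,d}$. Fix a total order on the
pairs $(r,d)$. The ordered monomials in the $w_{r,d}$ span $U(\w)$. Hence the
ordered monomials of weight $m$ in the $W_{r,d}$ span $A_m$ modulo $A_{m-1}$. By
induction on $m$, \emph{the ordered monomials in the $W_{r,d}$ span $\tSH^+$.}

\parag{4.6.}
On $\Lambda_N$, the elements $D_{0,l}$, $D_{1,0}$ and $D_{1,1}=[D_{0,2},D_{1,0}]$
act as differential operators of orders at most $l$, $0$ and $1$. By
Lemma~\ref{L:symb} their symbols are $\pi_{0,l}/l$, $\pi_{1,0}$ and $\pi_{1,1}$.
As \eqref{E:poisson} and \eqref{E:w} are the same formula, the computation of 4.5
shows that $\phi(W_{r,d})$ acts as a differential operator of order $\leqs d$,
with
\begin{equation}\label{E:final}
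\sigma_d\big(\phi(W_{r,d})\big)=\pi_{r,d}.
\end{equation}
For $d=0$ this says that $\phi(W_{r,0})$ is multiplication by $p_r$ on every
$\Lambda_N$. Hence $\phi(W_{r,0})=D_{r,0}$, and $\phi$ is surjective.

Finally, suppose that $\phi$ kills a nontrivial linear combination of ordered
monomials $W_{r_1,d_1}\cdots W_{r_k,d_k}$. Let $m$ be the largest value of
$d_1+\cdots+d_k$ among the monomials which occur. Applying $\sigma_m$ and using
\eqref{E:final}, we obtain a nontrivial polynomial relation among finitely many
$\pi_{r,d}$, with coefficients independent of $N$, which holds for all $N$. Choose
an integer $M\geqs1$ larger than every $d$ which occurs, and substitute
$X_i=\xi_i^M$. Then $\pi_{r,d}$ becomes the power sum
$p_{Mr+d}(\xi_1,\ldots,\xi_N)$, and the indices $Mr+d$ are positive and pairwise
distinct. For $N$ large these power sums are algebraically independent, a
contradiction.

So $\phi$ takes the spanning family of 4.5 to a linearly independent family, and
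it is injective. This completes the proof of Theorem~\ref{T:1}. It also shows that
the ordered monomials in the $\phi(W_{r,d})$ form a basis of $\SH^+$. \qed

\end{document}
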